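# On the Wiener disorder problem with a worst-case guarantee

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bayes rule for the Wiener disorder problem uses all that is known about the change time, including observed shocks that may trigger it. It can be very slow, however, if the change comes when the prior does not expect it. The CUSUM rule controls the worst-case delay but ignores this knowledge. Here we minimize the Bayes risk over all rules whose worst-case delay, in the sense of Lorden, is at most a given constant. The prior and the side information are arbitrary. We show that the optimal rule is unique and nonrandomized. It reflects the posterior odds at a floor and raises the alarm at a threshold, and both barriers are determined by the side information alone. For exponential priors and Poisson shocks the barriers are constants, which we compute. The Shiryaev, Shiryaev–Roberts and CUSUM rules appear as limiting cases. We also solve the variational formulation with simultaneous constraints on the false alarm probability, the mean time to a false alarm and the worst-case delay. Up to randomization on the threshold, the structure extends to observations with independent increments and a square-integrable likelihood ratio.

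*AMS subject classifications.* Primary 62L10; secondary 62L15, 62C10, 62C20, 60G40.

*Key words.* Sequential change detection, restricted Bayes rules, Lorden's criterion, constrained optimal stopping.

## 1. Introduction

Consider an observer who monitors a Wiener process $X$, which acquires a known drift $\mu\neq0$ at an unobservable time $\Theta$. The observer also receives side information, independent of the noise in $X$, about when this may happen. In the model of Sezer [18], for example, the side information is a Poisson process of shocks with rate $\lambda$, and each shock triggers the change with probability $p$. If $\mathbb F=(\mathcal F_t)$ is the filtration of all observations, the Bayes risk of an $\mathbb F$-stopping time $\tau$ is

$$R(\tau)=\operatorname{Prob}\{\tau<\Theta\}+c\,\mathrm E(\tau-\Theta)^+ .\tag{1.1}$$

A rule that minimizes (1.1) relies heavily on the prior. If the change cannot be present at time zero, the optimal rule of [18] never stops before the first shock, whatever $X$ does. A change that comes without a shock may then go unnoticed for a mean time of $1/\lambda$ or more. The classical protection is a bound on Lorden's worst-case delay

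$$\mathrm{WADD}(\tau)=\sup_{t\ge0}\ \operatorname{ess\,sup}\ \mathbb E_t[(\tau-t)^+\mid\mathcal F_t],\tag{1.2}$$

where $\mathbb E_t$ refers to a change at time $t$. Our aim is to use the prior optimally while keeping this protection, that is, to

$$\text{minimize } R(\tau)\quad\text{subject to}\quad \mathrm{WADD}(\tau)\le D .\tag{1.3}$$

This is the restricted Bayes principle of Hodges and Lehmann [10], applied to change detection.

The exact theories of (1.1) and (1.2) have developed separately. Shiryaev [19] minimized (1.1) for an exponential prior. Finite horizons, multiple sources and observable shocks are treated in [8], [4] and [18]. For general priors, see [21] for the reduction to optimal stopping and [1] for asymptotic results. The Shiryaev–Roberts rule is optimal for the improper uniform prior [6, 16].

On the minimax side, Lorden [11] introduced (1.2) and proved the asymptotic optimality of Page's CUSUM rule [15]. Exact optimality is due to Moustakides [13] for i.i.d. data, to Beibel [3] and Shiryaev [20] for the Wiener process, and to Figueroa-López and Ólafsson [7] for Lévy processes. Moustakides [14] placed both criteria in one framework and solved a minimax problem with Poisson shocks. Finite-horizon problems with prescribed data-dependent weights are solved in [9]. To our knowledge, (1.3) has not been solved before, even for an exponential prior without shocks.

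We solve (1.3) for every prior and every kind of side information (Theorem 4.1). The optimal rule runs the usual posterior odds, pushes them up just enough to keep them above a *floor*, and stops when they reach a *threshold*. Neither barrier depends on the path of $X$. In general we obtain the barriers from a value function, computed by a recursion with an explicit rate of convergence. For Poisson shocks with a constant background hazard, they are constants determined by one linear Volterra equation (Proposition 5.1). Without shocks, they solve the two explicit equations (5.6).

Problem (1.3) is not an ordinary optimal stopping problem. It has one constraint for every time and every history, and each constraint restricts all later decisions. This also separates it from stopping under a single expectation constraint [2]. The key observation is that the multiplier of the constraint at time $t$ enters the Lagrangian in the same way as additional prior mass at $t$. The prior and the multipliers therefore merge into one scalar statistic.

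Two earlier ideas lie behind this approach. Ritov [17] and Beibel [3] proved CUSUM optimal by exhibiting it as a Bayes rule for a data-dependent prior. Nondecreasing multiplier processes are a known device for dynamic constraints in economics [5, 12]. In our setting the multiplier cannot be guessed, so we construct it and then identify it through the floor.

Section 2 formulates the problem. Section 3 constructs the value function with a dynamic programming operator, and Section 4 identifies the optimal rule. Section 5 gives the explicit solution for Poisson shocks, and Section 6 treats the variational formulation. Two technical proofs are in the appendices.

## 2. Problem description

Let $(\Omega,\mathcal F,\mathbb P)$ carry the observation filtration $\mathbb F$ and a subfiltration $\mathbb H=(\mathcal H_t)$ of side information. Both satisfy the usual conditions, and $\mathcal F_0$ is trivial. The measure $\mathbb P$, with expectation $\mathbb E$, describes the case of no change. A change at time $t$ is described by the density $L_s/L_t$ on $\mathcal F_s\vee\mathcal H_\infty$, $s\ge t$, where $L$ is positive, adapted and càdlàg with $L_0=1$.

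**Assumption A1.** For every $t$, the process $(L_s/L_t)_{s\ge t}$ has mean one and is independent of $\mathcal F_t\vee\mathcal H_\infty$. The $\sigma$-fields $\mathcal F_t$ and $\mathcal H_\infty$ are conditionally independent given $\mathcal H_t$. Moreover, $\sup_t\mathbb E(L_{t+1}/L_t)^2<\infty$.

**Assumption A2.** The process $\log L$ is a Lévy process with a nonzero Gaussian component.

Both hold in the Wiener model. There $X$ is a $\mathbb P$-Wiener process independent of $\mathbb H$, the filtration $\mathbb F$ is generated by $X$ and $\mathbb H$, and $L_t=\exp(\mu X_t-\mu^2t/2)$. We assume A1 throughout, and A2 only where stated.

The prior is an $\mathbb H$-adapted, right-continuous, nondecreasing process $G$ with values in $[0,1]$. Here $G_t$ is the conditional probability of $\{\Theta\le t\}$ given $\mathcal H_\infty$, and $G_0=\pi$.

We allow randomization. A *rule* is an adapted, right-continuous, nonincreasing process $S$ with values in $[0,1]$ and $S_{0-}=1$. It raises the alarm at $\tau_v:=\inf\{t:S_t\le v\}$, where $v$ is an independent uniform variable on $(0,1)$. A stopping time $\tau$ corresponds to $S=1_{[0,\tau)}$. Put

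$$\Delta_t(S):=\mathbb E\Big[\int_t^\infty\frac{L_s}{L_t}S_s\,ds\,\Big|\,\mathcal F_t\Big].\tag{2.1}$$

For a stopping time, this equals $\mathbb E_t[(\tau-t)^+\mid\mathcal F_t]$.

Let $\mathcal C_t(D')$ be the set of rules on $[t,\infty)$ such that $\Delta_s(S)\le D'S_s$ for all $s\ge t$. Fix $D\in(0,\infty)$, write $\mathcal C_t=\mathcal C_t(D)$, and call the members of $\mathcal C_0$ *admissible*. A stopping time is admissible exactly when $\mathrm{WADD}(\tau)\le D$. The sets $\mathcal C_t(D')$ are convex. They are also closed under truncation, $S\mapsto S^\sigma:=S1_{[0,\sigma)}$, at any stopping time $\sigma$.

The false alarm probability, the average delay and the mean time to a false alarm are

$$\mathrm{PFA}=1-\pi-\mathbb E\int_{(0,\infty)}S_{t-}\,dG_t,\qquad \mathrm{ADD}=\mathbb E\int_{[0,\infty)}\Delta_t(S)\,dG_t,\qquad \mathrm{ARL}=\mathbb E\int_0^\infty S_t\,dt .$$

For given $\kappa,c,\beta\ge0$, we minimize over admissible rules the loss

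$$\kappa\,\mathrm{PFA}(S)+c\,\mathrm{ADD}(S)-\beta\,\mathrm{ARL}(S).\tag{2.2}$$

Problem (1.3) is the case $\kappa=1$, $\beta=0$.

Set $A_t=\kappa(G_t-\pi)+\beta t$, $B_t=c(G_t-\pi)$ and $x_0=c\pi$. For $x\ge0$ and $s\ge t$, define

$$\Psi^{t,x}_s:=L_s\Big(\frac x{L_t}+\int_{(t,s]}\frac{dB_r}{L_r}\Big),\qquad \Psi:=\Psi^{0,x_0}.$$

By Bayes' formula, $\Psi_t$ is $c(1-G_t)$ times the posterior odds of $\{\Theta\le t\}$ whenever $G_t<1$. The *gain* of $S$ from the state $(t,x)$ is

$$\begin{aligned}\Gamma_t(S,x)&:=\mathbb E\Big[\int_{(t,\infty)}S_{s-}\,dA_s-\int_t^\infty S_s\Psi^{t,x}_s\,ds\,\Big|\,\mathcal F_t\Big]\\&\phantom{:}=\mathbb E\Big[\int_{(t,\infty)}\big(S_{s-}\,dA_s-\Delta_s(S)\,dB_s\big)\,\Big|\,\mathcal F_t\Big]-x\Delta_t(S),\end{aligned}\tag{2.3}$$

where the second line follows from Fubini's theorem and optional projection. The loss (2.2) equals $\kappa(1-\pi)-\Gamma_0(S,x_0)$, so we shall maximize the gain.

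We use right-continuous versions of $\Delta$ and $\Gamma$. Note that $\Gamma_t(S,\cdot)$ is affine with slope $-\Delta_t(S)$. For stopping times $\sigma\le\sigma'$, we have on $\{\sigma<\infty\}$

$$\Gamma_\sigma(S,x)=\Gamma_\sigma(S^{\sigma'},x)+\mathbb E\big[\Gamma_{\sigma'}(S,\Psi^{\sigma,x}_{\sigma'})1_{\{\sigma'<\infty\}}\mid\mathcal F_\sigma\big].\tag{2.4}$$

**Remark 2.1.** Except in the uniqueness statement of Theorem 4.1, we use only that $A$ and $B$ are $\mathbb H$-adapted, right-continuous and nondecreasing, start at zero, and have uniformly bounded increments over unit intervals. Improper priors are therefore covered. So are independent observations in discrete time: let $\mathbb F$, $L$, $A$ and $B$ change only at integers, and note that rounding an alarm down to an integer then does no harm.

Below, $C$ denotes a positive constant that may change from line to line. It depends only on $D$ and on the bounds in A1 and Remark 2.1.

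**Lemma 2.1.** If $S\in\mathcal C_t(2D)$, then $\mathbb E[S_{t+r}\mid\mathcal F_t]\le Ce^{-r/C}S_t$ for $r\ge0$, and $|\Gamma_t(S,0)|\le CS_t$.

*Proof.* The function $r\mapsto\mathbb E[S_{t+r}L_{t+r}/L_t\mid\mathcal F_t]$ is nonincreasing, and its integral is at most $2DS_t$. Its value at $r=4D$ is thus at most $S_t/2$. With $\Lambda=L_{t+4D}/L_t$, the Cauchy–Schwarz inequality gives

$$S_t^2/4\le\big(\mathbb E[\Lambda(S_t-S_{t+4D})\mid\mathcal F_t]\big)^2\le \mathbb E\Lambda^2\cdot S_t\,\mathbb E[S_t-S_{t+4D}\mid\mathcal F_t].$$

Hence $\mathbb E[S_{t+4D}\mid\mathcal F_t]\le(1-1/C)S_t$. Iteration proves the first claim, and (2.3) then gives the second. ∎

We shall twice use the following consequence of Mazur's lemma.

**(M)** Let $(Y^n)$ be nonnegative processes that are bounded at each time by a finite random variable, uniformly in $n$. Then there are $\tilde Y^n\in\operatorname{conv}(Y^n,Y^{n+1},\dots)$ that converge almost surely at all rational times.

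To see this, normalize by the bounds, use weak compactness in $L^2$ of $\mathbb P$ times a fully supported probability on the rationals, and pass to a subsequence.

**Lemma 2.2.** Every sequence of admissible rules has convex combinations $\tilde S^n$ as in (M) and an admissible limit $S$ such that $\limsup_n\Gamma_0(\tilde S^n,x_0)\le\Gamma_0(S,x_0)$ for every choice of $A,B,x_0$. In particular, an optimal rule exists.

*Proof.* Let $\hat S_r$ be the limit in (M), and put $S_t=\lim_{r\downarrow t}\hat S_r$. Almost surely, $\tilde S^n_t\to S_t$ for all but countably many $t$, and $\limsup_n\tilde S^n_{t-}\le S_{t-}$ for all $t>0$.

Fatou's lemma gives $\Delta_r(S)\le D\hat S_r$ for rational $r$. Letting $r\downarrow t$ shows that $S$ is admissible. In the first line of (2.3), apply Fatou's lemma to the second term. For the first term, use the reverse Fatou lemma on bounded intervals and the uniform tail bound of Lemma 2.1. ∎

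## 3. Dynamic programming operator

We first restrict both the alarm and the constraint to a grid. Let $h=2^{-n}\le\min(1,D/12)$, $\mathbb T_n=\{0,h,2h,\dots,n\}$ and $D_h=D+h$.

A *grid rule from* $t\in\mathbb T_n$ is a rule on $[t,\infty)$ that is constant on each interval $[ih,(i+1)h)$, vanishes from time $n$ on, and satisfies $\Delta_s(S)\le D_hS_s$ at all grid points $s\ge t$. Such a rule belongs to $\mathcal C_t(D+2h)$.

For a random function $w$ on $[0,\infty)$, define

$$H_t[w](x):=\mathbb E\Big[A_{t+h}-A_t-\int_t^{t+h}\Psi^{t,x}_s\,ds+w(\Psi^{t,x}_{t+h})\,\Big|\,\mathcal F_t\Big],$$

$$J_t[w](x):=\Big(\min_{y\ge x}\{H_t[w](y)+D_h(y-x)\}\Big)^+ .\tag{3.1}$$

Set $u^n_n=0$ and $u^n_t=J_t[u^n_{t+h}]$ for $t<n$ in $\mathbb T_n$. Write $f_t=H_t[u^n_{t+h}]$, and let $m_t$ be the smallest minimizer of $f_t(y)+D_hy$ over $y\ge0$. By the convexity established next,

$$u^n_t=g_t^+,\qquad g_t(x):=f_t(x\vee m_t)+D_h(m_t-x)^+ .\tag{3.2}$$

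The operator thus raises the statistic to the level $m_t$ at the price $D_h$ per unit, and then decides whether to stop.

**Lemma 3.1.** The function $u^n_t$ is $\mathcal H_t$-measurable, convex, nonincreasing and $D_h$-Lipschitz. We have $0\le u^n_t\le C$ and $m_t\le C$. Moreover:

(i) Every grid rule from $t$ satisfies $\Gamma_t(S,x)\le S_tu^n_t(x)$.

(ii) For every $\mathcal F_t$-measurable $x\ge0$, there are grid rules $S^\pm$ from $t$ such that $\Gamma_t(S^\pm,x)=u^n_t(x)$, $\Delta_t(S^+)=-\partial_+u^n_t(x)$, and $\Delta_t(S^-)=-\partial_-u^n_t(x)$ on $\{x>0\}$.

*Proof.* We use backward induction, the case $t=n$ being trivial. Suppose that the claims hold at $t+h$.

The function $f_t$ is convex and nonincreasing, and it is $\mathcal H_t$-measurable by A1. Also $f_t(0)\le C$ and $f_t(y)\ge-h(y+C)$. Hence $m_t$ exists and $m_t\le C$. This proves (3.2) and the stated shape of $u^n_t$.

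For a grid rule $S$ and $y\ge x$, identity (2.4) and the induction hypothesis give $\Gamma_t(S,y)\le S_tf_t(y)$. Therefore

$$\Gamma_t(S,x)=\Gamma_t(S,y)+(y-x)\Delta_t(S)\le S_t\{f_t(y)+D_h(y-x)\},$$

and (i) follows.

For (ii), let $R^\pm(y)$ equal one on $[t,t+h)$ and then follow the rule $S^\pm$ associated with the state $(t+h,\Psi^{t,y}_{t+h})$. These rules satisfy the constraints at the grid points after $t$, and $\Gamma_t(R^\pm(y),y)=f_t(y)$. By dominated convergence,

$$\Delta_t(R^\pm(y))=h-\mathbb E\Big[\frac{L_{t+h}}{L_t}\,\partial_\pm u^n_{t+h}(\Psi^{t,y}_{t+h})\,\Big|\,\mathcal F_t\Big]=-\partial_\pm f_t(y),$$

where $y>0$ in the case of the minus sign.

On $\{m_t>0\}$ we have $-\partial_+f_t(m_t)\le D_h\le-\partial_-f_t(m_t)$. Some $\mathcal F_t$-measurable mixture $R^\circ$ of $R^+(m_t)$ and $R^-(m_t)$ therefore has $\Delta_t(R^\circ)=D_h$. It satisfies $\Gamma_t(R^\circ,x)=g_t(x)$ for $x\le m_t$.

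Take $S^+=R^\circ$ if $x<m_t$, and $S^+=R^+(x)$ otherwise. Take $S^-=R^\circ$ if $0<x\le m_t$, $S^-=R^-(x)$ if $x>m_t$, and $S^-=S^+$ if $x=0$. These are grid rules, and they realize $g_t(x)$ and its one-sided derivatives. Replacing $S^+$ by zero on $\{g_t(x)\le0\}$, and $S^-$ by zero on $\{g_t(x)<0\}$, gives (ii).

Finally, (ii) and Lemma 2.1 bound $u^n_t$ by a constant that does not depend on $n$ or $t$. ∎

**Lemma 3.2.** For dyadic $t$, the functions $u^n_t$ converge to $u_t(x)=\operatorname{ess\,sup}_{S\in\mathcal C_t}\Gamma_t(S,x)$. More precisely, for $t\in\mathbb T_n$,

$$|u^n_t(x)-u_t(x)|\le C(1+x)2^{-n}+Ce^{-(n-t)/C}.\tag{3.3}$$

For every $\mathcal F_t$-measurable $x\ge0$, there is $S\in\mathcal C_t$ with $\Gamma_t(S,x)\ge u^n_t(x)-C2^{-n}$.

*Proof.* Let $S\in\mathcal C_t$. Round its alarm time up to the grid and truncate at time $n$. The alarm is postponed by at most $h$, so the resulting rule $S'$ satisfies $\Delta_s(S')\le\Delta_s(S)+hS'_s$ for all $s\ge t$. In particular, $S'$ is a grid rule. By (2.3), Lemma 2.1 and Lemma 3.1(i),

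$$\Gamma_t(S,x)\le u^n_t(x)+C(1+x)h+Ce^{-(n-t)/C}.$$

Conversely, take the rule $S^+$ of Lemma 3.1(ii). It lies in $\mathcal C_t(D')$ with $D'=D+2h$. Put $S_s=e^{-\varepsilon(s-t)}S^+_s$ with $\varepsilon=6h/D^2$, and note that $\varepsilon D'\le1$.

The function $r\mapsto\mathbb E[S^+_{s+r}L_{s+r}/L_s\mid\mathcal F_s]$ takes values in $[0,S^+_s]$, and its integral is at most $D'S^+_s$. Hence

$$\Delta_s(S)\le S_s\int_0^{D'}e^{-\varepsilon r}\,dr\le S_s\big(D'-\varepsilon D'^2/3\big)\le DS_s ,$$

so $S\in\mathcal C_t$. In the first line of (2.3), passing from $S^+$ to $S$ does not increase the cost term. By Lemma 2.1, it lowers the reward term by at most $C\varepsilon$. The two estimates together prove the lemma. ∎

The next lemma is proved in Appendix A.

**Lemma 3.3.** The field $u_t(x)$ has an $\mathbb H$-adapted extension to all $t\ge0$ that is right-continuous in $t$. It is convex, nonincreasing and $D$-Lipschitz in $x$, with values in $[0,C]$. For every admissible $S$, almost surely,

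$$\Gamma_t(S,x)\le S_tu_t(x)\qquad\text{for all }t,x\ge0.\tag{3.4}$$

If $\sigma$ is a bounded stopping time, $y\ge0$ is $\mathcal F_\sigma$-measurable and $\delta\in(0,1]$ is dyadic, then

$$\mathbb E\big[u_{\sigma+\delta}(\Psi^{\sigma,y}_{\sigma+\delta})\mid\mathcal F_\sigma\big]\le u_\sigma(y)+C(1+y)\delta .\tag{3.5}$$

## 4. The value function and an optimal detection rule

Define the *floor* and the *threshold* by

$$\ell_t:=\max\{x\ge0:u_t(x)=u_t(0)-Dx\},\qquad b_t:=\inf\{x\ge0:u_t(x)=0\}.\tag{4.1}$$

Both are $\mathbb H$-optional, and they are deterministic if there is no side information. We have $\ell_t\le b_t$ and $\ell_t\le C$, and $u_t$ has slope $-D$ on $[0,\ell_t]$. Since $u$ is right-continuous in $t$, the floor is upper semicontinuous from the right.

The reflection of $\Psi$ at the floor is

$$\Psi^*_t:=\Psi_t+L_tk^*_t,\qquad k^*_t:=\sup_{s\le t}\xi_s^+,\qquad \xi_s:=\frac{\ell_s-\Psi_s}{L_s}.\tag{4.2}$$

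It is adapted and right-continuous. Our candidate rule is

$$\tau^*:=\inf\{t\ge0:\Psi^*_t\ge b_t\}=\inf\{t\ge0:u_t(\Psi^*_t)=0\}.\tag{4.3}$$

### 4.1. A multiplier for the constraint

Let $k\ge0$ be adapted, right-continuous and nondecreasing, with $k_{0-}=0$. Write

$$\Psi^k=\Psi+Lk,\qquad dK=L\,dk,\qquad Z_t=A_t-\int_0^t\Psi^k_s\,ds+DL_tk_t .$$

For bounded stopping times $\sigma$, optional projection gives $\mathbb E[L_\sigma k_\sigma]=\mathbb EK_\sigma$. If these expectations are finite, Fubini's theorem yields, for every rule $S$ and $T<\infty$,

$$\int_0^1\mathbb EZ_{\tau_v\wedge T}\,dv=\Gamma_0(S^T,x_0)+\mathbb E\int_{[0,T]}\big(DS_{s-}-\Delta_s(S^T)\big)\,dK_s .\tag{4.4}$$

Thus $Z$ is the Lagrangian of the problem, with multiplier $dK$. Similarly, if $S=1$ before a stopping time $\sigma\le T$, then

$$\int_0^1\mathbb E[Z_{\tau_v\wedge T}-Z_\sigma]\,dv=\mathbb E\,\Gamma_\sigma(S^T,\Psi^k_\sigma)+\mathbb E\int_{(\sigma,T]}\big(DS_{s-}-\Delta_s(S^T)\big)\,dK_s .\tag{4.5}$$

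**Lemma 4.1.** There is a process $k$ as above, with $\mathbb EK_t<\infty$ for all $t$, such that for every bounded stopping time $\sigma$,

$$\mathbb E\big[Z_\sigma+u_\sigma(\Psi^k_\sigma)\big]\le u_0(x_0).\tag{4.6}$$

*Proof. Step 1.* At each $t<n$ in $\mathbb T_n$, raise the statistic to $m_t$ if it is lower. That is, let

$$k^n_t=\max\{(m_s-\Psi_s)^+/L_s:\ s\in\mathbb T_n,\ s\le t,\ s<n\},\qquad dK^n=L\,dk^n .$$

By (3.2), the process

$$u^n_t(\Psi_t+L_tk^n_{t-})+A_t-\int_0^t\Psi^{k^n}_s\,ds+D_hK^n_{t-},\qquad t\in\mathbb T_n,$$

is a supermartingale that starts at $u^n_0(x_0)$.

Put $\bar L_t=\sup_{s\le t}L_t/L_s$. By A1, $L_t/L_s$ is a martingale as $s$ decreases, so Doob's inequality gives $\mathbb E\bar L_t^2\le4\mathbb EL_t^2$. Since $m_s\le C$, we have

$$L_tk^n_t\le C\bar L_t,\qquad \Psi^{k^n}_t\le C(1+x_0+t)\bar L_t .\tag{4.7}$$

Fix a bounded stopping time $\sigma$ and $\delta>0$. Apply optional sampling at the first grid point strictly after $\sigma+\delta$. By (4.7), the expected integral of $\Psi^{k^n}$ over the additional interval is $O(\sqrt h)$. Hence, as $n\to\infty$,

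$$\mathbb E\Big[A_\sigma-\int_0^{\sigma+\delta}\Psi^{k^n}_s\,ds+DL_{\sigma+\delta}k^n_{\sigma+\delta}\Big]\le u_0(x_0)+o(1).\tag{4.8}$$

*Step 2.* Apply (M) to $(k^n)$, and let $k$ be the right-continuous regularization of the limit. Then $L_tk_t\le C\bar L_t$, the convex combinations $\tilde k^n$ converge to $k$ at its continuity points, and $\liminf_n\tilde k^n_{\sigma+\delta}\ge k_\sigma$.

The left side of (4.8) is affine in $k^n$, so (4.8) also holds for $\tilde k^n$. We pass to the limit by dominated convergence in the integral and by Fatou's lemma in the last term. Using $\mathbb E[L_{\sigma+\delta}k_\sigma]=\mathbb E[L_\sigma k_\sigma]$ and letting $\delta\downarrow0$, we obtain

$$\mathbb EZ_\sigma\le u_0(x_0)\quad\text{for every bounded stopping time }\sigma .\tag{4.9}$$

*Step 3.* Suppose that $\sigma$ takes finitely many dyadic values, and let $\varepsilon>0$. By Lemma 3.2, there is a rule $S$ that equals one before $\sigma$, obeys the constraint from $\sigma$ on, and satisfies $\mathbb E\,\Gamma_\sigma(S,\Psi^k_\sigma)\ge\mathbb Eu_\sigma(\Psi^k_\sigma)-\varepsilon$.

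For this rule, the last term of (4.5) is nonnegative. Apply (4.9) at $\tau_v\wedge T$, and let $T\to\infty$ and $\varepsilon\downarrow0$. This gives (4.6). A general $\sigma$ is approximated from above, using right-continuity and Fatou's lemma. ∎

We fix this $k$ for the rest of the section. We write $|dS|$ for the measure $-dS$ on $[0,\infty)$.

**Lemma 4.2.** Every optimal rule $S$ has the following properties almost surely:

(i) $\Gamma_t(S,\Psi^k_t)=S_tu_t(\Psi^k_t)$ for all $t$;

(ii) $\Delta_t(S)=DS_{t-}$ for $dk$-almost every $t$;

(iii) $u_t(\Psi^k_t)=0$ for $|dS|$-almost every $t$.

*Proof.* Apply (4.6) at $\tau_v\wedge T$, integrate over $v$, and use (4.4). By (2.4) and (2.1),

$$\Gamma_0(S^T,x_0)=\Gamma_0(S,x_0)-\mathbb E\,\Gamma_T(S,\Psi_T),$$

$$\mathbb E\int_{[0,T]}\big(\Delta_s(S)-\Delta_s(S^T)\big)\,dK_s=\mathbb E[k_TL_T\Delta_T(S)].\tag{4.10}$$

Substituting these identities, we find

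$$\begin{aligned}u_0(x_0)-\Gamma_0(S,x_0)\ \ge\ &\mathbb E\big[S_Tu_T(\Psi^k_T)-\Gamma_T(S,\Psi^k_T)\big]\\&+\mathbb E\int_{[0,T]}\big(DS_{s-}-\Delta_s(S)\big)\,dK_s+\mathbb E\int_{[0,T]}u_s(\Psi^k_s)\,|dS_s| .\end{aligned}$$

The left side is zero. All three integrands on the right are nonnegative, by (3.4) and admissibility, so they vanish. Since $T$ is arbitrary, right-continuity completes the proof. ∎

### 4.2. Identifying the optimal rule

The first of the next two lemmas says that an optimal rule never continues at a loss. The second, proved in Appendix B, says that a Gaussian component rules out ties.

**Lemma 4.3.** Let $S$ be admissible, $\sigma$ a stopping time, and $y\ge0$ an $\mathcal F_\sigma$-measurable variable. On the event $\{\sigma<\infty,\ \Gamma_\sigma(S,y)=S_\sigma u_\sigma(y)\}$, we have $\Gamma_t(S,\Psi^{\sigma,y}_t)\ge0$ for all $t\ge\sigma$.

*Proof.* Let $\sigma'$ be the first time $t\ge\sigma$ at which $\Gamma_t(S,\Psi^{\sigma,y}_t)\le-\varepsilon$. The rule $S^{\sigma'}$ is admissible. On the given event, (3.4) therefore yields $\Gamma_\sigma(S^{\sigma'},y)\le\Gamma_\sigma(S,y)$. By (2.4), this forces $\sigma'=\infty$ there, for every $\varepsilon>0$. ∎

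**Lemma 4.4.** Assume A2, and let $S,\sigma,y$ be as in Lemma 4.3. Then $S_\sigma=0$ on the event $\{\sigma<\infty,\ y>0,\ \Gamma_\sigma(S,y)=u_\sigma(y)=0\}$.

**Theorem 4.1.** Consider the minimization of (2.2) over admissible rules.

(a) An optimal rule exists. Every optimal rule raises the alarm only at times when $\Psi^*_t\ge b_t$, and it has raised the alarm by any time at which $\Psi^*_t>b_t$.

(b) Under A2, and in particular in the Wiener model, the stopping time $\tau^*$ in (4.3) is admissible and optimal. It is the only optimal rule, randomized or not, if $\beta>0$, or if $\kappa,c>0$ and $G_\infty=1$.

*Proof.* Existence is Lemma 2.2. Let $S$ be any optimal rule.

*Step 1: the rule does not stop below the threshold.* By Lemma 4.2(ii), $dk$-almost every $s$ with $S_{s-}>0$ satisfies $DS_{s-}=\Delta_s(S)\le DS_s$. At such a time $S_s=S_{s-}>0$, and (3.4) and Lemma 4.2(i) give

$$S_su_s(0)\ge\Gamma_s(S,0)=S_s\big(u_s(\Psi^k_s)+D\Psi^k_s\big).$$

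Hence $\Psi^k_s\le\ell_s$, that is, $k_s\le\xi_s$.

If $k_t>0$, then $k_t$ is the supremum of $k_s$ over any subset of $[0,t]$ of full $dk$-measure. It follows that $k_t\le k^*_t$ whenever $S_{t-}>0$, and so for $|dS|$-almost every $t$. By Lemma 4.2(iii) and the monotonicity of $u_t$, we get $u_t(\Psi^*_t)=0$ for $|dS|$-almost every $t$. This is the first assertion about $S$ in (a).

*Step 2: the rule does not continue above the threshold.* We claim that

$$\Gamma_t(S,\Psi^*_t)\ge0\qquad\text{for all }t.\tag{4.11}$$

Fix a rational $q>0$, and let $\sigma=\inf\{t:\xi_t\ge q\}$. On $\{\sigma<\infty\}$, upper semicontinuity from the right gives $\xi_\sigma\ge q$. Put $y=\Psi_\sigma+(q\vee k_\sigma)L_\sigma$.

Either $y=\Psi^k_\sigma$, or $\Psi^k_\sigma<y\le\ell_\sigma$. In both cases, Lemma 4.2(i) and the constraint give

$$\Gamma_\sigma(S,y)\ge S_\sigma\big(u_\sigma(\Psi^k_\sigma)-D(y-\Psi^k_\sigma)\big)=S_\sigma u_\sigma(y).$$

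By (3.4), equality holds. Lemma 4.3 and the monotonicity of $\Gamma_t(S,\cdot)$ now yield $\Gamma_t(S,\Psi_t+qL_t)\ge0$ for all $t\ge\sigma$. This applies in particular whenever $q<k^*_t$. Letting $q\uparrow k^*_t$ proves (4.11) when $k^*_t>0$. When $k^*_t=0$, it follows directly from Lemma 4.2(i).

If $\Psi^*_t>b_t$, then (4.11) and (3.4) give

$$0\le\Gamma_t(S,b_t)-(\Psi^*_t-b_t)\Delta_t(S)\le-(\Psi^*_t-b_t)\Delta_t(S).$$

Thus $\Delta_t(S)=0$. By (2.1), $S$ vanishes from the first zero of $\Delta(S)$ on. This completes the proof of (a).

*Step 3: optimality of $\tau^*$.* Write $\sigma=\tau^*$. By Step 1, $S=1$ before $\sigma$, so $\sigma$ is finite by Lemma 2.1. The rule $1_{[0,\sigma)}=S^\sigma$ is a truncation of $S$, and is therefore admissible.

Right-continuity gives $u_\sigma(\Psi^*_\sigma)=0$, and then (4.11) and (3.4) give $\Gamma_\sigma(S,\Psi^*_\sigma)=0$. Under A2, Lemma 4.4 shows that $S_\sigma=0$ on $\{\Psi^*_\sigma>0\}$. On $\{\Psi^*_\sigma=0\}$, we have $\Psi_\sigma=\Psi^*_\sigma$. In both cases $\Gamma_\sigma(S,\Psi_\sigma)=0$. By (2.4), $\tau^*$ has the same gain as $S$.

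*Step 4: uniqueness.* By Step 3, it suffices to show that $\Psi^*_\sigma>0$ almost surely. This follows if $u_\sigma(0)>0$ on $\{\Psi^*_\sigma=0\}$. We apply (3.4) to the admissible rules $S^\circ_t=e^{-t/D}1_{\{t<\zeta+\delta\}}$, where $\zeta\ge\sigma$ is a stopping time and $\delta>0$ is rational.

If $\beta>0$, take $\zeta=\sigma$. Then (2.3) gives

$$\Gamma_\sigma(S^\circ,0)\ge e^{-\sigma/D}\delta\big(\beta e^{-\delta/D}-\mathbb E[B_{\sigma+\delta}-B_\sigma\mid\mathcal F_\sigma]\big),$$

which is positive for small $\delta$.

If $\kappa,c>0$ and $G_\infty=1$, take $\zeta=\inf\{t\ge\sigma:G_t>0\}$, which is finite. On $\{\Psi^*_\sigma=0\}$ we have $G_\sigma=0$, and

$$\Gamma_\sigma(S^\circ,0)\ge(\kappa e^{-\delta/D}-c\delta)\,\mathbb E\big[e^{-\zeta/D}G_{\zeta+\delta}\mid\mathcal F_\sigma\big],$$

which is again positive for small $\delta$. ∎

## 5. Explicit solution for Poisson shocks

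Consider the Wiener model, and put $I=\mu^2/2$. Let $\mathbb H$ be generated by a Poisson process $N$ of rate $\lambda\ge0$, and let

$$1-G_t=(1-\pi)Q_t,\qquad Q_t=e^{-\rho t}(1-p)^{N_t},$$

where $\pi\in[0,1)$, $p\in(0,1)$, $\rho\ge0$ and $\rho+\lambda>0$. Each shock triggers the change with probability $p$, and $\rho$ is a background hazard. The case $\lambda=0$ is the model of [19], and $\rho=0$ is that of [18].

With $j(\varphi)=(\varphi+p)/(1-p)$, the posterior odds satisfy

$$d\Phi_t=(\theta+\rho\Phi_t)\,dt+\mu\Phi_t\,dX_t+\big(j(\Phi_{t-})-\Phi_{t-}\big)\,dN_t ,\tag{5.1}$$

where $\theta=\rho$ and $\Phi_0=\pi/(1-\pi)$. The Bayes risk equals $(1-\pi)(1-U(S))$, where

$$U(S)=\mathbb E\int_0^\infty S_tQ_t(\eta-c\Phi_t)\,dt\tag{5.2}$$

and $\eta=\rho+\lambda p$.

We shall maximize $U$ for arbitrary $\theta,\rho,\lambda,\Phi_0\ge0$ and $\eta,c>0$. This is the problem of Section 2 with $dA=\eta Q\,dt$ and $\Psi=cQ\Phi$.

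Put $\varphi_0=\eta/c$. For $b\ge\varphi_0$, let $e=e_b$ solve

$$I\varphi^2e(\varphi)=\varphi-\varphi_0+\int_\varphi^b\Big[(\theta+\rho y)e(y)+\lambda\int_y^{j(y)\wedge b}e(z)\,dz\Big]dy,\qquad0<\varphi\le b .\tag{5.3}$$

This is a linear Volterra equation with a nonnegative, locally bounded kernel. Successive approximation gives a unique continuous solution, jointly continuous in $(\varphi,b)$. It also shows that the solution is monotone in the forcing term.

Let $a(b)$ be the largest zero of $e_b$, or $0$ if there is none. Define

$$\mathcal D(b)=\int_{a(b)}^be_b(\varphi)\,d\varphi .$$

**Lemma 5.1.** The set $\{b\ge\varphi_0:a(b)>0\}$ is an interval $[\varphi_0,b_1)$ with $b_1\in(\varphi_0,\infty]$. On it, $\mathcal D$ is continuous and strictly increasing, from $0$ to a limit $D_0\le\infty$. If $D_0<\infty$, then $b_1<\infty$ and $\mathcal D(b_1)=D_0$.

*Proof.* Write $F(\varphi)=I\varphi^2e_b(\varphi)$. On $[\varphi_0,b]$ we have $F(\varphi)\ge\varphi-\varphi_0$. Hence $a(b)\le\varphi_0$, and $\mathcal D(b)\to\infty$ as $b\to\infty$.

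Increasing $b$ adds a nonnegative forcing term to (5.3). Thus $e_b$ is nondecreasing in $b$, the zero $a(b)$ is nonincreasing, and $\mathcal D$ is strictly increasing.

Differentiating (5.3) gives

$$F'+(\theta+\rho\varphi)e=q,\qquad q(\varphi):=1-\lambda\int_\varphi^{j(\varphi)\wedge b}e(z)\,dz .\tag{5.4}$$

We claim that $F'(a)=q(a)>0$ whenever $a=a(b)>0$. This is clear for $b=\varphi_0$. Suppose that $b>\varphi_0$ and $q(a)\le0$. Since $e\ge0$ on $[a,b]$, we have $F'(\varphi)\le q(\varphi)\le\lambda\int_a^\varphi e$ there. Gronwall's lemma then gives $F=0$ on $[a,b]$, which contradicts $F(b)>0$.

So $e_b$ is negative just to the left of $a(b)$. By joint continuity, the set $\{a>0\}$ is open in $[\varphi_0,\infty)$, and $a$ and $\mathcal D$ are continuous on it. If $b_1<\infty$, then $a(b)\downarrow0=a(b_1)$ as $b\uparrow b_1$. The last claim follows by monotone convergence. ∎

Extend $e_b$ by zero beyond $b$, and set

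$$d(\varphi)=\int_{\varphi\vee a(b)}^\infty e_b(y)\,dy,\qquad V_b(\varphi)=c\int_\varphi^\infty d(y)\,dy .$$

**Proposition 5.1.** Suppose that $D<D_0$. Let $b$ be the unique solution of $\mathcal D(b)=D$, and let $\hat\Phi$ be the process (5.1) reflected upward at $a=a(b)$, with $\hat\Phi_0=\Phi_0\vee a$. Then

$$\tau_b=\inf\{t\ge0:\hat\Phi_t\ge b\}$$

is admissible and maximizes $U$ over admissible rules. The maximum is $V_b(\Phi_0)$.

If $D\ge D_0$, the supremum of $U$ over admissible rules equals its unconstrained supremum over bounded stopping times.

*Proof.* Let $D<D_0$ and $S=1_{[0,\tau_b)}$. Write $cQ\hat\Phi=\Psi+Lk$, where $k$ increases only when $\hat\Phi=a$.

Equation (5.4) says that on $(a,b)$,

$$I\varphi^2d''+(2I\varphi+\theta+\rho\varphi)d'+\lambda\big(d(j(\varphi))-d(\varphi)\big)=-1 .$$

The operator on the left is the post-change generator of $\hat\Phi$. Also $d'(a)=0$, and $d=0$ on $[b,\infty)$. Itô's formula therefore gives $\Delta_t(S)=d(\hat\Phi_t)S_t$. Since $d\le d(a)=D$, the rule is admissible, and its constraint is tight whenever $k$ increases before $\tau_b$.

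Next, $V=V_b$ is continuously differentiable and piecewise $C^2$, with slope $-cD$ on $[0,a]$. Consider

$$I\varphi^2V''+(\theta+\rho\varphi)V'-\rho V+\lambda\big((1-p)V(j(\varphi))-V(\varphi)\big)+\eta-c\varphi .\tag{5.5}$$

On $(a,b)$ its derivative vanishes by (5.4), and at $b-$ it vanishes by (5.3). So (5.5) is zero on $[a,b)$. On $(b,\infty)$ it equals $\eta-c\varphi<0$. By Itô's formula,

$$Q_tV(\hat\Phi_t)+A_t-\int_0^t\Psi^k_s\,ds+DK_t$$

is a supermartingale that starts at $V(\Phi_0)$, and it is a martingale up to $\tau_b$.

Hence $\mathbb EZ_\sigma\le V(\Phi_0)$ for all bounded $\sigma$. Identity (4.4) then shows that $U\le V(\Phi_0)$ for every admissible rule.

For $\tau_b$ itself, $\mathbb EZ_{\tau_b\wedge T}\to V(\Phi_0)$ as $T\to\infty$. By tightness of the constraint and (4.10), the last term of (4.4) equals $\mathbb E[k_TL_T\Delta_T(S)]$. This is at most $cbD\,\mathbb P(\tau_b>T)$, which tends to zero. Thus $U(S)=V(\Phi_0)$.

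Finally, let $D\ge D_0$. The rules $\tau_b$ with $b<b_1$ are admissible, and their gains increase to $V_{b_1}(\Phi_0)$. The same Itô computation, with $b=b_1$ and no reflection, shows that $V_{b_1}(\Phi_0)$ bounds the gain of every bounded stopping time when $\Phi_0>0$. The case $\Phi_0=0$ follows by continuity. ∎

**Remark 5.1.** For $\lambda=0$, equation (5.4) can be integrated. With $M(y)=y^{\rho/I}e^{-\theta/(Iy)}$, the floor and the threshold solve

$$\int_a^bM(y)\,dy=M(b)(b-\varphi_0),\qquad \int_a^b\frac1{I\varphi^2M(\varphi)}\int_a^\varphi M(y)\,dy\,d\varphi=D .\tag{5.6}$$

Three cases connect these equations with the classical rules.

1. For $\theta=\rho=\eta>0$, they solve (1.3) with an exponential prior. As $D\uparrow D_0$, the floor falls to zero and the first equation determines Shiryaev's threshold.

2. For $\theta=1$ and $\rho=\Phi_0=0$, the process $\Phi$ is the Shiryaev–Roberts statistic. Its reflected version minimizes $\int_0^\infty\mathbb E_t(\tau-t)^+dt$ among admissible rules whose mean time to a false alarm is at least as large.

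3. For $\theta=\rho=\Phi_0=0$, we get $a=\varphi_0$ and $ID=\nu+e^{-\nu}-1$, where $\nu=\log(b/a)$. Here $U=\eta\,\mathrm{ARL}$ and $\tau_b$ is the CUSUM rule. This recovers the theorem of [3, 20].

**Remark 5.2.** In the Wiener model with any prior, the guarantee raises the minimal Bayes risk by at most $(2+I\,\mathrm E\Theta)e^{-ID}$.

To see this, let $\sigma$ be the CUSUM rule of case 3, for which $\nu>ID$. Its statistic $Y_t=L_t/\min_{s\le t}L_s$ is a submartingale with $\mathbb EY_t=1+It+\mathbb E\log Y_t\le2+It$, because $\log Y_t$ is stochastically smaller than a standard exponential variable. Doob's inequality gives $\mathbb P(\sigma\le t)\le(2+It)e^{-ID}$. For any $\tau$, the rule $\tau\wedge\sigma$ is admissible, and $R(\tau\wedge\sigma)\le R(\tau)+\operatorname{Prob}\{\sigma<\Theta\}$.

In the model of [18] with $\pi=0$ and rare shocks, the worst-case delay can thus be reduced from at least $1/\lambda$ to the order of $\log(1/\lambda)$ at a vanishing cost.

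## 6. Variational formulation

Instead of fixing the weights in (2.2), one may prescribe the false alarm performance. Given $\alpha\in(0,1)$ and $\gamma\ge0$, consider the following problems over admissible rules:

$$\text{minimize } \mathrm{PFA}+c\,\mathrm{ADD}\quad\text{subject to }\mathrm{ARL}\ge\gamma;\tag{6.1}$$

$$\text{minimize } \mathrm{ADD}\quad\text{subject to }\mathrm{PFA}\le\alpha,\ \ \mathrm{ARL}\ge\gamma .\tag{6.2}$$

Problem (6.1), with $c>0$, asks for the best Bayesian performance among all rules that meet both of Lorden's requirements. In (6.2) we exclude two degenerate cases: we assume that the infimum is positive and that some admissible rule has $\mathrm{PFA}<\alpha$.

**Proposition 6.1.** Assume A2 and $G_\infty=1$. Whenever its constraints can be met, each of the problems (6.1) and (6.2) has a unique solution. This solution is the stopping time (4.3) for suitable weights in (2.2).

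*Proof.* The functionals $\mathrm{ADD}$, $\mathrm{PFA}$ and $-\mathrm{ARL}$ are affine. They are lower semicontinuous along the convex combinations of Lemma 2.2, so solutions exist.

Consider (6.2), and let $d^*$ be its minimum. The triples $(\mathrm{ADD},\mathrm{PFA},-\mathrm{ARL})$ of admissible rules form a convex set. This set does not meet the open orthant below $(d^*,\alpha,-\gamma)$. By separation, there are $c,\kappa,\beta\ge0$, not all zero, such that

$$c\,\mathrm{ADD}(S)+\kappa\,\mathrm{PFA}(S)-\beta\,\mathrm{ARL}(S)\ge cd^*+\kappa\alpha-\beta\gamma$$

for every admissible $S$. Every solution of (6.2) therefore minimizes (2.2).

Suppose that $\beta=0$. If $\kappa=0$, stopping at once contradicts $d^*>0$. If $c=0$, an admissible rule with $\mathrm{PFA}<\alpha$ gives a contradiction. Hence either $\beta>0$ or $\kappa,c>0$, and Theorem 4.1(b) shows that the only minimizer is $\tau^*$.

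For (6.1), separation in the plane of $(\mathrm{PFA}+c\,\mathrm{ADD},-\mathrm{ARL})$ gives weights $(\kappa,\kappa c,\beta)$ with $(\kappa,\beta)\ne(0,0)$. Theorem 4.1(b) applies again. ∎

## Appendix A. Regularity of the value function

*Proof of Lemma 3.3.* For dyadic $t$, the measurability, shape and bounds of $u_t$ come from Lemmas 3.1 and 3.2. If $S\in\mathcal C_t$, we may apply Lemma 3.2 to $S/S_t$ on $\{S_t>0\}$. This gives (3.4) at time $t$.

Let $t$ and $\delta\in(0,1]$ be dyadic, and let $S'\in\mathcal C_{t+\delta}$. Define $S_s=e^{-(s-t)/D}$ on $[t,t+\delta)$, and $S_s=e^{-\delta/D}S'_s$ afterwards. For $s\in[t,t+\delta)$,

$$\Delta_s(S)\le\int_s^{t+\delta}e^{-(r-t)/D}\,dr+De^{-\delta/D}=DS_s ,$$

so $S\in\mathcal C_t$. By (2.4),

$$u_t(y)\ge-\delta(y+C)+e^{-\delta/D}\,\mathbb E\big[\Gamma_{t+\delta}(S',\Psi^{t,y}_{t+\delta})\mid\mathcal F_t\big].$$

Choose $S'$ nearly optimal by Lemma 3.2, and recall that $u\le C$. This proves (3.5) for $\sigma=t$.

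The function $u_{t+\delta}$ is convex and $\mathcal H_\infty$-measurable. By A1,

$$\mathbb E[\Psi^{t,x}_{t+\delta}\mid\mathcal F_t\vee\mathcal H_\infty]=x+B_{t+\delta}-B_t .$$

Jensen's inequality and the Lipschitz bound therefore turn (3.5) into

$$\mathbb E\big[u_{t+\delta}(x)-D(B_{t+\delta}-B_t)\mid\mathcal F_t\big]\le u_t(x)+C(1+x)\delta .$$

Thus $u_t(x)-DB_t-C(1+x)t$ is a supermartingale along the dyadic times. The right limits $u_{t+}(x)$ exist almost surely for all $t$ and all rational $x$. By the Lipschitz property, they exist for all $x$. They define an $\mathbb H$-adapted, right-continuous field.

For dyadic $t$, letting $\delta\downarrow0$ in the last inequality gives $u_{t+}\le u_t$. Conversely, if $S\in\mathcal C_t$, letting $t'\downarrow t$ in $\Gamma_{t'}(S,x)\le u_{t'}(x)$ gives $\Gamma_t(S,x)\le u_{t+}(x)$. So $u_t\le u_{t+}$, and $u_{t+}$ is the required extension.

Inequality (3.4) extends to all times by right-continuity. For (3.5), approximate $\sigma$ from above by stopping times with finitely many dyadic values, and use bounded convergence. ∎

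## Appendix B. Absence of ties

*Proof of Lemma 4.4.* By localization, we may assume that $\sigma$ and $y$ are bounded. Let $\Omega'\in\mathcal F_\sigma$ be the event in the statement, and put $\mathcal G=\mathcal F_\sigma\vee\mathcal H_\infty$. By A1, A2 and the strong Markov property, $(L_{\sigma+r}/L_\sigma)_{r\ge0}$ is independent of $\mathcal G$ and has the law of $L$.

For dyadic $\delta\le1$, write

$$Y=\Psi^{\sigma,y}_{\sigma+\delta},\qquad \bar Y=\mathbb E[Y\mid\mathcal G]=y+B_{\sigma+\delta}-B_\sigma .$$

The convex function $u_{\sigma+\delta}$ is $\mathcal G$-measurable, and $u_\sigma(y)=0$ on $\Omega'$. Jensen's inequality and (3.5) give

$$\mathbb E[1_{\Omega'}u_{\sigma+\delta}(\bar Y)]\le\mathbb E[1_{\Omega'}u_{\sigma+\delta}(Y)]=O(\delta).\tag{B.1}$$

On $\Omega'$, Lemma 4.3 gives $\Gamma_{\sigma+\delta}(S,Y)\ge0$. By (3.4),

$$u_{\sigma+\delta}(\bar Y)\ge\Gamma_{\sigma+\delta}(S,\bar Y)\ge(Y-\bar Y)\Delta_{\sigma+\delta}(S).$$

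Since $u\ge0$, this and (B.1) imply

$$\mathbb E\big[1_{\Omega'}(Y-\bar Y)^+\Delta_{\sigma+\delta}(S)\big]=O(\delta).\tag{B.2}$$

We now show that the left side is of order $\sqrt\delta$ unless $\Delta_\sigma(S)=0$ on $\Omega'$. We have

$$Y-\bar Y=y\Big(\frac{L_{\sigma+\delta}}{L_\sigma}-1\Big)+\int_{(\sigma,\sigma+\delta]}\Big(\frac{L_{\sigma+\delta}}{L_s}-1\Big)dB_s .$$

Since $\log L$ is a Lévy process, $\mathbb E(L_r-1)^2\le Cr$ for $r\le1$. The integral therefore has $L^1$ norm at most $C\sqrt\delta\,\mathbb E[B_{\sigma+\delta}-B_\sigma]=o(\sqrt\delta)$.

Moreover, $\Delta_{\sigma+\delta}(S)\to\Delta_\sigma(S)$ boundedly as $\delta\downarrow0$. By the Cauchy–Schwarz inequality and independence, (B.2) becomes

$$\mathbb E[1_{\Omega'}\,y\,\Delta_\sigma(S)]\cdot\mathbb E(L_\delta-1)^+=o(\sqrt\delta).$$

By A2, $L_\delta$ is the product of two independent factors with mean one. One of them is $\exp(\varsigma W_\delta-\varsigma^2\delta/2)$, where $W$ is a Wiener process and $\varsigma>0$. Jensen's inequality in the other factor yields

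$$\liminf_{\delta\downarrow0}\delta^{-1/2}\,\mathbb E(L_\delta-1)^+\ge\varsigma/\sqrt{2\pi}>0,$$

where $\pi$ here is the numerical constant. Since $y>0$ on $\Omega'$, it follows that $\Delta_\sigma(S)=0$ on $\Omega'$. By (2.1) and right-continuity, $S_\sigma=0$ there. ∎
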